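\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\M}{\overline M}
\newcommand{\Ms}{\overline{\mathcal M}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\inn}{\mathrm{in}}
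\newcommand{\out}{\mathrm{out}}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}

\title{Links of singular curves and the intersection cohomology\\ of the Hassett--Keel models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The Hassett--Keel program studies the moduli space of stable curves through its log canonical models
\[
\M_{g,n}(\alpha)=\operatorname{Proj}\bigoplus_{m\ge0}H^0\big(\Ms_{g,n},\lfloor m(K+\alpha\delta+(1-\alpha)\psi)\rfloor\big),
\]
which should parametrize curves with worse and worse singularities as $\alpha$ decreases. Hassett and Hyeon constructed the first divisorial contraction and the first flip in \cite{HH09,HH13}. Alper, Fedorchuk, Smyth and van der Wyck constructed the second flip and allowed marked points in \cite{AFSW,AFSa,AFSb}. Their work describes $\M_{g,n}(\alpha)$ in every genus for $\alpha>2/3-\eps$. The space changes at the critical values $9/11$, $7/10$ and $2/3$, where cusps, tacnodes and ramphoid cusps appear.

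Much less is known about the topology of these spaces. From $\alpha=7/10$ on they have worse than quotient singularities, so the natural invariant is intersection cohomology. It has been computed by Kirwan's method \cite{Kir86} for a few models of low genus: the quotient of plane quartics \cite{Kir89,AL}, the last non-trivial model in genus $4$ by Fortuna \cite{For}, and recently $\M_3(7/10-\eps)$ by Ascher and Lee \cite{AL}. In arbitrary genus, Codogni, Tasin and Viviani determined the rational Picard groups around the first flip \cite{CTV}. We know of no computation of the intersection cohomology of either flip in any genus $g\ge4$.

In this paper we compute $\IH^*(\M_{g,n}(\alpha))$ in every genus, for every $\alpha>2/3-\eps$, in terms of the cohomology of the moduli spaces of stable curves. The statement needs some notation. We work over $\mathbb C$ with rational coefficients, and $\LL$ denotes the Hodge structure $H^2(\PP^1)$ placed in degree $2$.

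Fix a critical value $\alpha_c$. A pair $(g,n)$ with $2g-2+n>0$ is \emph{allowed} if it is different from $(1,1)$ and $(2,0)$ and, when $\alpha_c\le7/10$, from $(1,2)$. These are the pairs for which the program degenerates. An \emph{$\alpha_c$-graph} of type $(g,n)$ is a connected graph $\Gamma$ with $n$ numbered legs, in which every vertex has a genus $g_v$ and a valence $n_v$ with $(g_v,n_v)$ allowed, of the following shape.
\begin{itemize}
\item If $\alpha_c=9/11$, there is one vertex and no edge. There are $k\ge0$ further unnumbered legs, of length $1$, and $g=g_v+k$.
\item If $\alpha_c=7/10$, every edge has a length $\ell\ge1$, every leg has a length $\ell\ge0$, and $g=\sum g_v+b_1(\Gamma)+\sum\ell$.
\item If $\alpha_c=2/3$, there is one vertex and no edge. There may be further unnumbered legs, each with a length $\ell\ge1$, and $g=g_v+2\sum\ell$.
\end{itemize}
The edges and legs of positive length are the \emph{links} of $\Gamma$. Put
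\[
R_\ell=\QQ[h_1,\dots,h_\ell]/(h_1^3,\dots,h_\ell^3),\qquad \Pi_\ell=\prod_{j=1}^{\ell-1}(h_j+h_{j+1}),
\]
where $h_j$ has degree $2$ and type $(1,1)$. To a link $\Lambda$ of length $\ell$ we attach
\[
N_\Lambda=\begin{cases}
\LL&\alpha_c=9/11,\\
h_1\Pi_\ell R_\ell&\alpha_c=7/10,\ \Lambda\text{ a leg},\\
h_1h_\ell\Pi_\ell R_\ell&\alpha_c=7/10,\ \Lambda\text{ an edge},\\
\LL^{3\ell-1}\oplus\LL^{3\ell}&\alpha_c=2/3.
\end{cases}
\]
Reversing an edge acts by $h_j\mapsto h_{\ell+1-j}$, so $\Aut\Gamma$ acts on $N_\Gamma=\bigotimes_\Lambda N_\Lambda$. Finally, let $E_{g,n}$ be zero except in the following cases.
\[
\begin{array}{c|c|l}
\alpha_c&(g,n)&E_{g,n}\\ \hline
7/10&(g,2)&\Pi_gR_g,\text{ with $S_2$ acting by reversal}\\
7/10&(g,0)&\text{the invariants of the dihedral group in }(h_1+h_{g-1})\Pi_{g-1}R_{g-1}\\
2/3&(2,1)&\LL\oplus\LL^2\oplus\LL^3\\
2/3&(2\ell,0),\ \ell\text{ even}&\LL^{3\ell-3}\oplus\LL^{3\ell-2}\oplus\LL^{3\ell-1}\oplus\LL^{3\ell}\\
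2/3&(2\ell,0),\ \ell\text{ odd}&\LL^{3\ell-2}\oplus\LL^{3\ell-1}
\end{array}
\]

\begin{maintheorem}
Let $\alpha_c\in\{9/11,7/10,2/3\}$ and let $(g,n)$ be allowed. The following hold as graded Hodge structures with an action of $S_n$.
\begin{enumerate}
\item With $\Gamma$ running over the isomorphism classes of $\alpha_c$-graphs of type $(g,n)$,
\[
\IH^*(\M_{g,n}(\alpha_c+\eps))\simeq E_{g,n}\oplus\bigoplus_\Gamma\Big(N_\Gamma\otimes\bigotimes_v\IH^*(\M_{g_v,n_v}(\alpha_c))\Big)^{\Aut\Gamma}.
\]
\item We have $\IH^*(\M_{g,n}(\alpha_c-\eps))\simeq\IH^*(\M_{g,n}(\alpha_c))$, unless $\alpha_c=7/10$, $n=0$ and $g\equiv3\pmod4$. In that case
\[
\IH^*(\M_g(7/10-\eps))\simeq\IH^*(\M_g(7/10))\oplus\LL^{(3g-3)/2}.
\]
\end{enumerate}
\end{maintheorem}

The graph without links contributes $\IH^*(\M_{g,n}(\alpha_c))$, and every other graph involves only smaller genera. Polarizable Hodge structures with a finite group action form a semisimple category. Hence the theorem determines all the groups $\IH^*(\M_{g,n}(\alpha))$ recursively from the $S_{n'}$-equivariant cohomology of the spaces $\M_{g',n'}$. The characters of the ideals of $R_\ell$ that occur are given by a product formula (Proposition \ref{prop:traces}). For example, their Poincar\'e polynomials in $q=t^2$ are
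\[
(q+q^2)^\ell\ \text{ for a leg},\qquad q^{\ell+1}\sum_{0\le2i<\ell}q^i(1+q)^{\ell-1-2i}\ \text{ for an edge}.
\]
The case $\alpha_c=9/11$ is elementary, and it is included because the recursion starts there.

\subsection*{Torus stabilizers and the strategy of the proof}

At a critical value the moduli stack contains curves with positive-dimensional automorphism group. Near such a curve the wall crossing is a variation of GIT for a torus, with one factor for each link. We make the decomposition theorem \cite{BBD,Sai} explicit for these factors and then glue the answers. For the general theory of toric maps see \cite{dCMM}.

When the central fibre $F$ of a factor is smooth, its contribution is the ideal of $H^*(F)$ generated by the top Chern class of the normal bundle. This is an instance of the intersection forms of de Cataldo and Migliorini \cite{dCM}. The same class controls the gluing of strata in the work of Atiyah and Bott \cite{AB}, and in the computations of Chow rings of stacks of curves with $A_r$-singularities in \cite{DLPV,Per}. There it is a non-zero divisor, whereas here it is nilpotent and we need its image.

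Two points require more work. The contractions are not semismall: a chain of $\ell$ elliptic bridges has codimension $\ell+1$ and moves in fibres of dimension $2\ell$. Moreover, after the first flip the source of the contraction is itself singular. We replace it locally by small resolutions, obtained by perturbing the character as Reineke does for quiver moduli \cite{Rei}. These resolutions need not respect the automorphisms of the curve, which is the origin of the parity conditions in the theorem.

\subsection*{Future prospects}

We do not compute the ordinary cohomology of the singular models, and we prove nothing beyond the second flip. The method uses only an \'etale local description of the wall by a torus action. It may therefore apply to later steps of the program, for which see \cite{TV}, and to the compactifications of \cite{GMP}. It would also be interesting to lift Theorem A to Chow motives.

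\subsection*{Outline of the paper}

Section \ref{sec:curves} recalls the local structure of the stacks and constructs the subvarieties that will be the supports. Section \ref{sec:toric} computes the contribution of each link. In Section \ref{sec:global} we glue these contributions and prove Theorem A, and in Section \ref{sec:low} we work out genus $3$ and $4$. Appendix \ref{app} contains the character formula.

The complex $\IC_X$ is normalized to be $\QQ$ in degree $0$ on the smooth locus of $X$. All decompositions take place in the derived category of mixed Hodge modules.

\section{$\alpha$-stable curves and their links}\label{sec:curves}

Fix $\alpha_c$ and an allowed pair $(g,n)$. Let $\cX=\Ms_{g,n}(\alpha_c)$ be the stack of $\alpha_c$-stable curves, and let $\cX^\pm=\Ms_{g,n}(\alpha_c\pm\eps)$. These stacks are smooth and $\cX^\pm\subset\cX$ are open. By \cite{AFSa,AFSb} their good moduli spaces are the log canonical models $X$ and $X^\pm$, which are normal projective varieties of dimension $3g-3+n$. The class $13\lambda-(2-\alpha_c)(\delta-\psi)$ descends to an ample class on $X$. We write
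\[
\pi\colon\cX\to X,\qquad f^\pm\colon X^\pm\to X
\]
for the natural morphisms. The maps $f^\pm$ are projective and birational. We identify the points of $X$ with the closed points of $\cX$. Instead of the list of conditions defining $\alpha$-stability, we need only the two descriptions quoted below.

\subsection{The closed points}

\begin{definition}
The \emph{$9/11$-atom} is the cuspidal rational curve with one marked point. The \emph{$7/10$-atom} consists of two smooth rational curves meeting in a tacnode, with a marked point on each. The \emph{$2/3$-atom} is the rational curve with a singularity $y^2=x^5$ and an action of $\gm$, marked at the smooth fixed point. A \emph{rosary} is a chain of three smooth rational curves meeting in two tacnodes, with a marked point on each outer component.

A \emph{link} of length $\ell$ is a chain of $\ell$ such \emph{pieces}, joined by nodes at their marked points. For $\alpha_c=9/11$ it is one atom, for $\alpha_c=7/10$ it is a chain of $\ell$ atoms, and for $\alpha_c=2/3$ it consists of $\ell-1$ rosaries followed by an atom.
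\end{definition}

Each piece has automorphism group $\gm$ as a pointed curve. The following curves are called \emph{exceptional}, and we count them as links too.
\begin{itemize}
\item[(E1)] For $\alpha_c=7/10$ and $n=2$, a link of length $\ell=g$.
\item[(E2)] For $\alpha_c=7/10$ and $n=0$, a cycle of $\ell=g-1$ atoms.
\item[(E3)] For $\alpha_c=2/3$, $n=1$ and $g=2\ell$, a link of length $\ell$.
\item[(E4)] For $\alpha_c=2/3$, $n=0$ and $g=2\ell$, a chain of $\ell-2$ rosaries with an atom at each end.
\end{itemize}
The group of components of the automorphism group is trivial in (E1) and (E3), dihedral of order $2\ell$ in (E2), and generated by the reversal in (E4).

Given an $\alpha_c$-graph $\Gamma$ and pointed curves $C_v$ of type $(g_v,n_v)$, we get a curve of type $(g,n)$ by attaching a link of the prescribed length, by nodes, for each link of $\Gamma$. If $\alpha_c=7/10$ and the link is a leg, its free end becomes the marked point.

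\begin{proposition}[{\cite[\S\S2.3--2.5]{AFSW}}]\label{prop:closed}
The exceptional curves are closed points of $\cX$. Every other closed point $C$ is obtained in the above way from a unique $\alpha_c$-graph $\Gamma$ and $\alpha_c$-stable curves $C_v$, so that the links are maximal and contain all the atoms of $C$. Conversely, for any $\Gamma$ and any $\alpha_c$-stable curves $C_v$ the glued curve is $\alpha_c$-stable. It is closed, with graph $\Gamma$, if the $C_v$ are general.
\end{proposition}

We call $\Gamma$ the \emph{type} of $C$ and $\bigsqcup C_v$ its \emph{core}. For $\alpha_c=2/3$ this is the secondary core of \cite{AFSW}, and the last assertion also uses the description of the closed points of $\cX^+$ in \cite[\S3]{CTV}.

\subsection{The local description}

Let a torus $T$ act diagonally on a vector space $V$, and let $\chi$ be a rational character. The semistable locus $V^\chi$ consists of the vectors for which $\chi$ is a non-negative combination of the weights of the non-zero coordinates.

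A link $\Lambda$ of length $\ell$ carries a torus $T_\Lambda=\gm^\ell$, with basis of characters $e_1,\dots,e_\ell$. Let $V_\Lambda$ be the space of its first order deformations, including the smoothing of the nodes that attach it to the core. It has the following coordinates.
\[
\begin{array}{c|l|l}
\alpha_c&\text{coordinates}&\text{weights}\\ \hline
9/11&s\text{ (the cusp)};\ \text{the node}&-4e_1,-6e_1;\ \ e_1\\ \hline
7/10&s_j\text{ (the tacnode of atom $j$)}&-2e_j,-3e_j,-4e_j\\
&\text{a node joining atoms $i$ and $j$}&e_i+e_j\\
&\text{a node joining atom $j$ to the core}&e_j\\ \hline
2/3&r_j;\ r_j'\text{ (the tacnodes of rosary $j$)}&-2e_j,-3e_j,-4e_j;\ \ 2e_j,3e_j,4e_j\\
&s;\ c\text{ (the ramphoid cusp; its crimping)}&-4e_\ell,-6e_\ell,-8e_\ell,-10e_\ell;\ \ e_\ell\\
&\text{the nodes }z_j,\ 0\le j\le\ell-1&e_{j+1}-e_j,\text{ where }e_0=0
\end{array}
\]
In (E3) and (E4) there is no $z_0$. In (E4) the first piece is an atom, whose coordinates $s'$ and $c'$ have weights $4e_1,6e_1,8e_1,10e_1$ and $-e_1$. Define
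\[
\theta=\textstyle\sum_je_j\ \text{ if }\alpha_c\ne2/3,\qquad\theta=e_\ell-e_1\ \text{ in (E4)},\qquad\theta=e_\ell\ \text{ otherwise}.
\]
Then $V_\Lambda^{-\theta}$ is the locus where the vector $s$, $s'$ or $s_j$ of every atom is non-zero. Reversing or rotating a $7/10$-link permutes the $e_j$. The reversal of (E4) acts by $e_j\mapsto-e_{\ell+1-j}$.

\begin{proposition}[{\cite[\S3]{AFSW}, \cite[Theorems 1.2 and 4.12]{AHR}}]\label{prop:local}
Let $C$ be a closed point of $\cX$ and $G=\Aut C$. The identity component of $G$ and the space of first order deformations decompose as
\[
G^0=T_0\times\prod_\Lambda T_\Lambda,\qquad\Def(C)=W\oplus\bigoplus_\Lambda V_\Lambda .
\]
Here $W$ is the space of first order deformations of the core, $T_0$ is a torus that is trivial if the core is smooth, and each torus acts only on its own summand. \'Etale locally on the good moduli spaces, near $C$ and the origin, the inclusions $\cX^\pm\subset\cX$ are isomorphic to
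\[
\Big[\Big(W\times\prod_\Lambda V_\Lambda^{\mp\theta}\Big)\Big/G\Big]\subset[\Def(C)/G].
\]
\end{proposition}

\subsection{The gluing morphisms}

For an $\alpha_c$-graph $\Gamma$, put
\[
\cX_\Gamma=\prod_v\Ms_{g_v,n_v}(\alpha_c),\qquad X_\Gamma=\prod_v\M_{g_v,n_v}(\alpha_c),\qquad T_\Gamma=\prod_\Lambda T_\Lambda,\qquad d_\Gamma=\dim X_\Gamma .
\]
Attaching the links gives a morphism $\cX_\Gamma\times BT_\Gamma\to\cX$. It induces an $\Aut\Gamma$-invariant morphism $\xi_\Gamma\colon X_\Gamma\to X$, whose image we denote by $Z_\Gamma$.

\begin{lemma}\label{lem:gluing}
The morphism $\xi_\Gamma$ is finite, and its general fibre over $Z_\Gamma$ is one orbit of $\Aut\Gamma$. Every closed point of type $\Gamma$ lies in $Z_\Gamma$, and at every such point $\dim W\git T_0=d_\Gamma$.
\end{lemma}

\begin{proof}
The classes $\lambda$ and $\delta-\psi$ are additive under gluing. So $\xi_\Gamma$ pulls an ample class back to an ample class, and it is finite. The fibre over a general point of $Z_\Gamma$ therefore consists of general points of $X_\Gamma$. For these the glued curve is closed, and it determines $\Gamma$ and the $C_v$ up to $\Aut\Gamma$. Closed points of type $\Gamma$ lie in $Z_\Gamma$ by definition. Finally, Proposition \ref{prop:local} gives
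\[
\dim X=\dim W\git T_0+\sum_\Lambda\dim V_\Lambda\git T_\Lambda .
\]
Thus $\dim W\git T_0$ depends only on $\Gamma$, and it equals $d_\Gamma$ when the core is smooth.
\end{proof}

\section{The contribution of a link}\label{sec:toric}

This section concerns the representation $V=V_\Lambda$ of $T=T_\Lambda$ for a single link $\Lambda$. We begin with some general remarks.

\subsection{Multiplicity spaces}

\begin{lemma}\label{lem:mult}
Let $\cK$ be a direct sum of shifted intersection complexes on a variety, let $Z$ be an irreducible subvariety, and let $i$ be the inclusion of a sufficiently small dense open subset of $Z$. The sum of the summands of $\cK$ with support $Z$ is the intersection complex of the graded local system
\[
\operatorname{im}\big(\cH^*(i^!\cK)\to\cH^*(i^*\cK)\big).
\]
\end{lemma}

\begin{proof}
The map is an isomorphism for a summand with support $Z$. If $Z$ has codimension $a>0$ in the support of an intersection complex, then $i^*$ of that complex lives in degrees $<a$ and $i^!$ in degrees $>a$, so the map is zero. The other summands vanish on the open set.
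\end{proof}

Put $Y^\chi=V^\chi\git T$. No weight of $V$ is zero, and the weights span the space of rational characters as a cone. Hence $Y^\chi$ has dimension $d=\dim V-\ell$, and $p^\chi\colon Y^\chi\to Y^0=V\git T$ is projective and birational. Let $F^\chi$ be its fibre over the origin. Applying Lemma \ref{lem:mult} to $Rp^\chi_*\IC$ and the origin, we get the \emph{multiplicity space}
\[
N(\chi)\subset H^*(F^\chi,\IC_{Y^\chi}).
\]
We write $N_\Lambda(\chi)$ when the link has to be specified.

Suppose that $V^{\chi'}\subset V^\chi$, which holds if $\chi'$ is close to $\chi$. Then $Y^{\chi'}\to Y^\chi$ is projective and birational, so $N(\chi)$ is a direct summand of $N(\chi')$.

We say that $\chi$ is \emph{regular} if $T$ acts on $V^\chi$ with finite stabilizers. This holds outside finitely many hyperplanes. In this case $Y^\chi$ has finite quotient singularities, and $N(\chi)$ is the image of
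\[
H_{2d-*}(F^\chi)=H^*_{F^\chi}(Y^\chi)\longrightarrow H^*(F^\chi).
\]
Thus $N(\chi)$ lives in degrees between $2d-2\dim F^\chi$ and $2\dim F^\chi$.

By the Hilbert--Mumford criterion, $F^\chi$ is the union of the sets $(V_{\rho>0}\cap V^\chi)/T$. Here $\rho$ runs over the cocharacters that are non-zero on all the weights, and $V_{\rho>0}$ is the sum of the weight spaces on which $\rho$ is positive. We write $\rho_j=\langle\rho,e_j\rangle$. Let $D(\rho)$ be the number of coordinates on which $\rho$ is positive minus the number on which it is negative. A non-empty set in the union satisfies
\begin{equation}\label{eq:defect}
2\dim\,(V_{\rho>0}\cap V^\chi)/T-d=D(\rho)-\ell .
\end{equation}
If $V=V'\oplus V''$ and $F^\chi=(V'\cap V^\chi)/T$, the Thom isomorphism gives
\begin{equation}\label{eq:euler}
N(\chi)=\eu(V'')\cdot H^*(F^\chi),
\end{equation}
where $\eu(V'')$ is the product of the weights of $V''$.

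We will also need the simplest non-regular case.

\begin{lemma}\label{lem:rankone}
Let $U\subset V$ be an invariant open subset with a good quotient $Y$. Suppose that the identity component of every stabilizer in $U$ is trivial or equal to a fixed subgroup $H\simeq\gm$, which has $k\ge2$ positive and $k$ negative weights on $V$. Let $\Sigma\subset Y$ be the image of $U^H$. Then $\IC_Y|_\Sigma$ lives in degrees $\le2k-2$, and $\cH^{2k-2}(\IC_Y)|_\Sigma$ is constant of rank one. An automorphism of $V$ that preserves $U$, normalizes $T$ and acts on $H$ by $\pm1$ acts on a global generator of this sheaf by $(\pm1)^{k-1}$.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $Y\smallsetminus\Sigma$, which has finite quotient singularities. By Luna's theorem, along $\Sigma$ the variety $Y$ is \'etale locally a finite quotient of the product of a smooth variety with the cone $\mathbb A^{2k}\git H$. This cone has dimension $2k-1$, so $\IC_Y=\tau_{\le2k-2}Rj_*\QQ$.

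The punctured cone is the coarse space of $[(\mathbb A^k\smallsetminus0)^2/H]$. In degrees $\le2k-2$ its cohomology is therefore $H^*(BH)$. It follows that the map
\[
H^{2k-2}(BT)\to H^{2k-2}(Y\smallsetminus\Sigma)\to H^0(\Sigma,R^{2k-2}j_*\QQ)
\]
factors through the line $H^{2k-2}(BH)$ and identifies it with every stalk. All the assertions follow.
\end{proof}

\subsection{Description of $N(-\theta)$ for $\alpha_c=9/11$ and $7/10$}

\begin{proposition}\label{prop:plus1}
If $\alpha_c=9/11$, then $N(-\theta)=\LL$. If $\alpha_c=7/10$, then $N(-\theta)$ is the ideal of $R_\ell$ generated by the product of the weights of the nodes, where $h_j$ is the class of $e_j$.
\end{proposition}

\begin{proof}
The character $-\theta$ is regular. If a cocharacter $\rho$ takes a point of $V^{-\theta}$ to the origin, then $\rho_j<0$ for all $j$, so all the node coordinates vanish. Hence $F^{-\theta}$ is $\PP(4,6)$ in the first case and $\PP(2,3,4)^\ell$ in the second. Now apply \eqref{eq:euler}, with $V''$ spanned by the nodes.
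\end{proof}

\subsection{Description of $N(-\theta)$ for $\alpha_c=2/3$}

Now $-\theta$ is no longer regular if there is a rosary. Let $\inn_j$ be the vector of the coordinates whose weight has positive coefficient on $e_j$, and $\out_j$ the vector of those with negative coefficient. For a rosary, $\inn_j=(r_j',z_{j-1})$ and $\out_j=(r_j,z_j)$. Moreover $\out_\ell=s$, and $\inn_1=s'$ in (E4).

Let $m\le\ell-1$ be a non-negative integer. In the cases (E3) with $\ell\ge2$ and (E4) we require $m\ge1$. Put $\chi_m=\sum_{j\le m}e_j-\sum_{j>m}e_j$. We claim that
\begin{equation}\label{eq:Vm}
V^{\chi_m}=\{\inn_j\ne0\text{ for }j\le m,\quad\out_j\ne0\text{ for }j>m\}.
\end{equation}
The conditions are clearly necessary. If they hold, the cone spanned by the weights of the non-zero coordinates contains $e_1,\dots,e_m$, by increasing induction, and $-e_\ell,\dots,-e_{m+1}$, by decreasing induction. This proves \eqref{eq:Vm}. It also shows that $\chi_m$ is regular and that $V^{\chi_m}\subset V^{-\theta}$.

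A cocharacter taking a point of $V^{\chi_m}$ to the origin has $\rho_j>0$ for $j\le m$ and $\rho_j<0$ for $j>m$. So the only coordinates that can be non-zero are those named in \eqref{eq:Vm}. All of these are positive for the cocharacter with $\rho_j=j$ for $j\le m$ and $\rho_j=j-\ell-1$ for $j>m$. Therefore $F^{\chi_m}$ is cut out by the vanishing of the other coordinates, and it is a tower of weighted projective spaces.

\begin{lemma}\label{lem:small}
The morphism $Y^{\chi_m}\to Y^{-\theta}$ is small. In particular $N(-\theta)=N(\chi_m)$.
\end{lemma}

\begin{proof}
Let $v$ have closed orbit in $V^{-\theta}$, and let $H$ be the identity component of its stabilizer. Let $J$ be the set of indices $j$ such that $e_j|_H\ne0$. It contains only rosaries, and $r_j=r_j'=0$ at $v$ for $j\in J$.

Let $I$ be a maximal interval of $J$. The nodes at the ends of $I$ vanish at $v$, because their weights are non-trivial on $H$. Consider the cocharacter with $\rho_j=j$ on $I$ and $\rho_j=0$ elsewhere. It takes $v$ to the point of $V^{-\theta}$ obtained by setting the inner nodes of $I$ equal to zero. Since the orbit is closed, these nodes already vanish at $v$. Hence $H$ is the product of the factors $\gm$ indexed by $J$.

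Write $k_I$ for the length of $I$ and $b_I$ for the number of nodes on its pieces. Then $b_I=k_I+1$, except that $b_I=k_I$ if we are in (E3) and $1\in I$. The points with a given $J$ form a locus of codimension at least $\sum_I(6k_I+b_I-k_I)$ in $Y^{-\theta}$.

The fibre over the image of $v$ is covered by the sets $\big((v+V_{\rho>0})\cap V^{\chi_m}\big)/H$, where $\rho$ is a cocharacter of $H$. For each $j\in J$, at most one of $r_j$ and $r_j'$ is positive. For each $I$, at least one of the $b_I$ nodes is not positive. Indeed, their weights add up to $0$ on $H$ if $b_I=k_I+1$. Otherwise they add up to $-e_1$, and $\rho_1>0$ because $\inn_1=r_1'$ is non-zero. So the fibre has dimension at most $\sum_I(3k_I+b_I-1-k_I)$.

The codimension minus twice this number is at least $\sum_I(k_I-b_I+2)$, which is positive if $J\ne\emptyset$.
\end{proof}

\begin{proposition}\label{prop:plus2}
For a non-exceptional link, $N(-\theta)=\LL^{3\ell-1}\oplus\LL^{3\ell}$. In \textup{(E3)}, $N(-\theta)=E_{2\ell,1}$. In \textup{(E4)}, the part of $N(-\theta)$ invariant under the reversal is $E_{2\ell,0}$.
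\end{proposition}

\begin{proof}
Take $m=\ell-1$. Write $x_j$ for the class of $e_j$ when $j<\ell$, and $y$ for the class of $e_\ell$. The ring $H^*(F^{\chi_m})$ is the quotient of $\QQ[x_1,\dots,x_{\ell-1},y]$ by the relations
\[
x_1^4\ \ (x_1^3\text{ in (E3)}),\qquad x_j^3(x_j-x_{j-1})\ \ (2\le j\le\ell-1),\qquad y^4 .
\]
A basis is given by the monomials with all exponents at most $3$, where the exponent of $x_1$ is at most $2$ in (E3). The space $V''$ is spanned by the $r_j$, the node $z_{\ell-1}$ and the crimping coordinates. We compute $\eu(V'')$ up to a non-zero scalar and apply \eqref{eq:euler}.

For a non-exceptional link put $\tau=(x_1\cdots x_{\ell-1})^3$ and $x_0=0$. Every $x_j$ kills $\tau$, so $\eu(V'')=\tau(y-x_{\ell-1})y=\tau y^2$. Thus $N(-\theta)$ has basis $\tau y^2,\tau y^3$.

In (E3) we have $\eu(V'')=y$ if $\ell=1$. If $\ell\ge2$, then $\eu(V'')$ is divisible by $x_1^3=0$.

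In (E4) put $\tau=(x_2\cdots x_{\ell-1})^3$ and $x=x_1$. Then $\tau x_j=\tau x$ for all $j$, and $\tau$ generates a free module over $\QQ[x,y]/(x^4,y^4)$. Since $\eu(V'')=\tau xy(y-x)$, the space $N(-\theta)$ is free of rank one over
\[
B'=\QQ[x,y]/(x^3,y^3,x^2+xy+y^2),
\]
with generator in degree $6\ell-6$. The graded pieces of $B'$ have dimensions $1,2,2,1$.

It remains to find the action of the reversal $\sigma$, which does not preserve $V^{\chi_{\ell-1}}$ if $\ell>2$. The classes $x$ and $y$ come from the morphism $Y^{-\theta}\to\PP(4,6,8,10)^2$ defined by $s'$ and $s$. So the module structure is compatible with $\sigma$, which acts on $B'$ by $x\mapsto-y$, $y\mapsto-x$, with traces $1,0,0,1$. Hence $N(-\theta)\simeq\LL^{3\ell-3}\otimes B'\otimes\eta$ for a sign $\eta$. This sign is the action of $\sigma$ on the top line of $N(-\theta)$, which is $H^{6\ell}(F^{-\theta},\IC)$. We must show that $\eta=(-1)^\ell$.

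If $\ell=2m$, then $\sigma$ preserves the small resolution $Y^{\chi_m}$. The line is the top cohomology of the irreducible variety $F^{\chi_m}$, so $\eta=1$.

If $\ell=2m+1$, consider the $\sigma$-invariant character $\chi=\chi_m+e_{m+1}$. The set $V^\chi$ is given by \eqref{eq:Vm} with no condition at $j=m+1$, so we have morphisms $Y^{\chi_m}\to Y^\chi\to Y^{-\theta}$. The direct image of $\IC_{Y^\chi}$ on $Y^{-\theta}$ is a non-zero summand of the direct image of $\QQ_{Y^{\chi_m}}$. By Lemma \ref{lem:small} it is $\IC_{Y^{-\theta}}$, and our line is $H^{6\ell}(F^\chi,\IC)$.

Lemma \ref{lem:rankone} applies to $V^\chi$, with $H$ the factor of index $m+1$ and $k=4$. The fibre $F^\chi$ is the image of $F^{\chi_m}$. It is contained in $\Sigma$ and is irreducible of dimension $3\ell-3$. So the line is $H^{6\ell-6}(F^\chi)\otimes\cH^6(\IC)$. Since $\sigma$ inverts $H$, we get $\eta=(-1)^3$.
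\end{proof}

\subsection{Description of $N(\theta)$}

\begin{proposition}\label{prop:minus}
We have $N(\theta)=0$, except possibly in \textup{(E2)} with $\ell$ even. In that case put $k=3\ell/2$. Then $N(\theta)$ is concentrated in degree $2k$, and $H^{2k}(F^\theta,\IC)\simeq\LL^k$. An automorphism of the curve acts on this line by $(-1)^{k-1}$ if it exchanges the atoms of even and odd index, and trivially otherwise.
\end{proposition}

\begin{proof}
Let $\chi$ be a regular character close to $\theta$, so that $N(\theta)$ is a summand of $N(\chi)$. Consider a cocharacter $\rho$ as in \eqref{eq:defect} with $V_{\rho>0}\cap V^\chi\ne\emptyset$. Then $\chi$ and $\theta$ lie in the cone spanned by the weights on which $\rho$ is positive. In particular $\langle\rho,\theta\rangle>0$. If $D(\rho)<\ell$ for all such $\rho$, then $N(\chi)=0$.

For $\alpha_c=9/11$ we have $D(\rho)=-1$.

Let $\alpha_c=2/3$. The tacnodes of a rosary contribute $0$ to $D(\rho)$. An atom contributes $-3$ if $\rho$ is positive on its crimping coordinate, and $3$ otherwise. Since $\theta$ is the sum of the crimping weights, at least one atom contributes $-3$. With one atom there are at most $\ell$ nodes, so $D(\rho)\le\ell-3$. With two atoms there are $\ell-1$ nodes, so $D(\rho)\le\ell-1$.

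Let $\alpha_c=7/10$, and let $b\le\ell+1$ be the number of nodes. Let $\mu$ be the cocharacter with $\mu_j=\operatorname{sign}\rho_j$. It is non-negative on every weight on which $\rho$ is positive. Hence
\begin{equation}\label{eq:mu}
\langle\mu,\chi\rangle\ge0,\qquad\textstyle\sum_j\mu_j=\langle\mu,\theta\rangle\ge0 .
\end{equation}
The tacnodes contribute $-3\sum\mu_j$ to $D(\rho)$. So $D(\rho)\ge\ell$ forces $b\ge\ell$, $\sum\mu_j=0$, and $\rho$ positive on all the nodes. The last condition implies that no two adjacent atoms have sign $-1$, and that an atom attached to the core has sign $+1$.

If both ends of the link are attached to the core, this contradicts $\sum\mu_j=0$. If one end is attached, the signs must alternate starting from that end. This leaves a single $\mu$, with $\langle\mu,\theta\rangle=0$, and we exclude it by choosing $\chi$ with $\langle\mu,\chi\rangle<0$. The only remaining case is a cycle of even length with alternating signs.

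In this case $d=2k$. Fix $\mu_j=(-1)^j$ and choose $\chi$ with $\langle\mu,\chi\rangle>0$, so that $-\mu$ is excluded by \eqref{eq:mu}. The weights of the nodes span the hyperplane $\mu^\perp$, and their sum is $2\theta$. So $\chi$ lies in the cone spanned by them and the $-e_j$ with $j$ odd. By \eqref{eq:defect}, $F^\chi$ has dimension $k$ and exactly one component of this dimension, namely
\[
\Phi=\{s_j=0\text{ for }j\text{ even}\}.
\]
Thus $N(\chi)$ and $N(\theta)$ are concentrated in degree $2k$.

Let $U\subset V^\theta$ be the locus where all the node coordinates are non-zero. Their product is a semi-invariant of weight $2\theta$, so $U$ is saturated. Lemma \ref{lem:rankone} applies to $U$ with $H=\mu(\gm)$. The locus $\Sigma$ is given by $s_1=\dots=s_\ell=0$. It is an irreducible curve contained in $F^\theta$, and its preimage under $\phi\colon Y^\chi\to Y^\theta$ is a dense open subset of $\Phi$. Consider the maps
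\[
H^{2k}(F^\theta,\cK)\longrightarrow H^{2k}(\overline\Sigma,\cK)\longleftarrow H^{2k}_c(\Sigma,\cK).
\]
For $\cK=R\phi_*\QQ$ they are isomorphisms, because each group is the top cohomology of a variety whose only $k$-dimensional component is dense in $\Phi$. So they are isomorphisms for the summand $\cK=\IC_{Y^\theta}$ too. For this summand they commute with the automorphisms of the curve, and the last group is $H^2_c(\Sigma)\otimes\cH^{2k-2}(\IC)$. An automorphism inverts $H$ exactly when it exchanges the even and odd atoms, so Lemma \ref{lem:rankone} gives the result.
\end{proof}

\section{Gluing the contributions and the proof of Theorem A}\label{sec:global}

We now return to the moduli spaces. By the decomposition theorem, $\cK^\pm=Rf^\pm_*\IC_{X^\pm}$ is a direct sum of shifted intersection complexes. We first find their supports and then their local systems.

Let $C$ be a closed point of $\cX$, and let
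\[
u\colon W\git T_0\times\prod_\Lambda Y^0_\Lambda\longrightarrow\Def(C)\git G
\]
be the quotient by the finite group $G/G^0$. Intersection complexes are compatible with products and with finite quotients. So Proposition \ref{prop:local} shows that, \'etale locally at $C$,
\begin{equation}\label{eq:localK}
\cK^\pm\simeq\Big(u_*\big(\IC_{W\git T_0}\boxtimes\textstyle\mathop{\boxtimes}_\Lambda Rp^{\mp\theta}_{\Lambda*}\IC\big)\Big)^{G/G^0}.
\end{equation}

\begin{lemma}\label{lem:supports}
Every support of $\cK^\pm$ is one of the $Z_\Gamma$ or an exceptional point.
\end{lemma}

\begin{proof}
Let $Z$ be a support that is not an exceptional point. There are finitely many graphs, so for some $\Gamma$ the points of type $\Gamma$ are dense in $Z$. Hence $Z\subset Z_\Gamma$. At such a point, every support of the right side of \eqref{eq:localK} is the image of a product $W\git T_0\times Z'$. By Lemma \ref{lem:gluing} we get $\dim Z\ge d_\Gamma$, so $Z=Z_\Gamma$.
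\end{proof}

\begin{lemma}\label{lem:systems}
The part of $\cK^+$ with support $Z_\Gamma$ is $(N_\Gamma\otimes\xi_{\Gamma*}\IC_{X_\Gamma})^{\Aut\Gamma}$. If $\Gamma$ has a link, then $Z_\Gamma$ is not a support of $\cK^-$.
\end{lemma}

\begin{proof}
Let $S$ be a sufficiently small dense open subset of $Z_\Gamma$, and let $\mathcal N^\pm\subset\cH^*(\cK^\pm)|_S$ be the local systems given by Lemma \ref{lem:mult}. A curve $C\in S$ has smooth core, so $G^0=T_\Gamma$. In the local model $S$ is the image of the fixed locus $W$ of $T_\Gamma$. By \eqref{eq:localK}, the stalk of $\mathcal N^\pm$ at $C$ is
\[
\Big(\bigotimes_\Lambda N_\Lambda(\mp\theta)\Big)^G .
\]
Proposition \ref{prop:minus} now gives the second assertion. By Propositions \ref{prop:plus1} and \ref{prop:plus2}, the stalk of $\mathcal N^+$ is $N_\Gamma^G$, and we have to determine the monodromy.

For each link put $\chi_\Lambda=-\theta$ if $\alpha_c\ne2/3$, and $\chi_\Lambda=\chi_{\ell-1}$ if $\alpha_c=2/3$. The character $\chi_\Gamma=\sum\chi_\Lambda$ of $T_\Gamma$ is invariant under $\Aut\Gamma$. In an \'etale chart around $C$, let $\cY\subset\cX^+$ be its semistable locus. This is a smooth Deligne--Mumford stack whose coarse space is small over $X^+$, by Lemma \ref{lem:small}. So $\cK^+$ is the direct image of $\QQ_\cY$, and restriction from $\cX$ to $\cY$ gives a map
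\[
\kappa\colon R^*\pi_*\QQ\longrightarrow\cH^*(\cK^+).
\]

Along $S$ the map $\kappa$ does not depend on the chart. Indeed, $\cY$ is the semistable locus, relative to $X$, of a line bundle on which $\Aut(C')^0$ acts by a positive multiple of $\chi_\Gamma$, for every point $C'$ of $S$ in the chart. Given two such line bundles, suitable positive powers are isomorphic on $B\Aut(C')$. Since $\pi_*$ is exact, the isomorphism extends to the preimage of a neighbourhood of $C'$, and there the two semistable loci agree. Thus $\kappa$ is defined on the whole of $S$.

The stalk of $R^*\pi_*\QQ$ at $C$ is $H^*(BG)=H^*(BT_\Gamma)^G$. The stalk of $\kappa$ is the $G$-invariant part of the surjection
\[
H^*(BT_\Gamma)\longrightarrow\bigotimes_\Lambda H^*(F^{\chi_\Lambda}).
\]
Let $I$ be its kernel and let $J$ be the preimage of $N_\Gamma$. Both are stable under $\Aut\Gamma$, and $J/I=N_\Gamma$.

On the other hand, pulling back along $\cX_\Gamma\times BT_\Gamma\to\cX$ gives a map
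\begin{equation}\label{eq:BT}
R^*\pi_*\QQ|_S\longrightarrow\big(H^*(BT_\Gamma)\otimes\xi_{\Gamma*}\QQ\big)^{\Aut\Gamma}\big|_S .
\end{equation}
The fibre $\xi_\Gamma^{-1}(C)$ is one orbit of $\Aut\Gamma$. Its stabilizer is the image of $G$, and $G$ acts on $T_\Gamma$ through this image. So \eqref{eq:BT} is an isomorphism on stalks. Under it, $\ker\kappa$ and $\kappa^{-1}(\mathcal N^+)$ correspond to $I$ and $J$, as one sees on stalks. Therefore
\[
\mathcal N^+\simeq(N_\Gamma\otimes\xi_{\Gamma*}\QQ)^{\Aut\Gamma}|_S .
\]
In degree $2i$ both sides have pure type $(i,i)$, so this is an isomorphism of variations of Hodge structure. Finally, direct image by the finite map $\xi_\Gamma$ commutes with intermediate extension.
\end{proof}

\begin{theorem}\label{thm:sheaf}
Let $\mathcal E$ be the skyscraper complex with stalk $E_{g,n}$ at the exceptional point, if there is one, and zero otherwise. Then
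\[
Rf^+_*\IC_{X^+}\simeq\mathcal E\oplus\bigoplus_\Gamma(N_\Gamma\otimes\xi_{\Gamma*}\IC_{X_\Gamma})^{\Aut\Gamma}.
\]
Moreover $Rf^-_*\IC_{X^-}\simeq\IC_X$, unless $\alpha_c=7/10$, $n=0$ and $g\equiv3\pmod4$. In that case there is one more summand, supported at the cycle of $g-1$ atoms, with stalk $\LL^{(3g-3)/2}$.
\end{theorem}

\begin{proof}
The varieties $Z_\Gamma$ are distinct, because a general point of $Z_\Gamma$ has type $\Gamma$. By Lemmas \ref{lem:supports} and \ref{lem:systems}, only an exceptional point $C$ remains to be considered. By \eqref{eq:localK}, the part of $\cK^\pm$ supported at $C$ has stalk $N(\mp\theta)^G$. For $\cK^+$ this is $E_{g,n}$, by Propositions \ref{prop:plus1} and \ref{prop:plus2}.

For $\cK^-$ it is zero by Proposition \ref{prop:minus}, unless $C$ is a cycle of even length $\ell=g-1$. In that case it is concentrated in degree $2k=3g-3=\dim X$. The only other summand of $\cK^-$ is $\IC_X$, whose stalks vanish in this degree. So the stalk we want is the whole of
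\[
\cH^{2k}(\cK^-)_C=H^{2k}(F^\theta,\IC)^G .
\]
The rotation by one step exchanges the even and odd atoms. Hence this space is $\LL^k$ if $k$ is odd and zero if $k$ is even. Finally, $k=3(g-1)/2$ is odd exactly when $g\equiv3\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take cohomology in Theorem \ref{thm:sheaf} and use the K\"unneth formula. For the action of $S_n$, note that the perverse cohomology sheaves of $\cK^\pm$ and their decomposition by supports are canonical. The identifications above commute with renumbering the marked points. So we get an equivariant isomorphism for the graded pieces of the perverse filtration, and we conclude by semisimplicity.
\end{proof}

\begin{remark}
For every $\alpha>2/3-\eps$, it follows that $\IH^*(\M_{g,n}(\alpha))$ is a direct summand of $H^*(\M_{g,n})$, up to the one Tate class in part 2 of Theorem A. For instance, by \cite{BFP} it vanishes in all odd degrees less than $11$.
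\end{remark}

\section{Low genus and the comparison with the result of Ascher and Lee}\label{sec:low}

We run the recursion for $\M_3$ and $\M_4$. All the groups involved are even, so we list the Betti numbers $b_0,b_2,b_4,\dots$, and we write $s_\nu$ for the irreducible representations of $S_n$. The second column of the following table is taken from \cite{Get,GL}. The third follows from it by the formula
\[
H^*(\M_{g,n})\simeq\bigoplus_k\LL^k\otimes H^*(\M_{g-k,n+k}(9/11))^{S_k},
\]
which is part 1 of Theorem A for the first wall.
{\small
\[
\begin{array}{c|l|l}
(g,n)&\alpha>9/11&\alpha=9/11\\ \hline
(1,2)&(1,2,1)&(1,1,1)\\
(1,3)&(1,3,3,1)s_3+(0,1,1,0)s_{21}&(1,2,2,1)s_3+(0,1,1,0)s_{21}\\
(2,1)&(1,3,5,3,1)&(1,2,3,2,1)\\
(2,2)&(1,5,11,11,5,1)s_2+(0,1,3,3,1,0)s_{11}&(1,4,7,7,4,1)s_2+(0,1,2,2,1,0)s_{11}\\
(3,1)&(1,5,16,29,29,16,5,1)&(1,4,10,16,16,10,4,1)
\end{array}
\]
}

At $\alpha_c=7/10$, the only graph with a link of type $(2,1)$ or $(2,2)$ is a loop of length $1$ at a vertex of genus $0$. Taking $E_{2,2}$ into account, we get $(1,2,2,2,1)$ for $\M_{2,1}(7/10)$, and $(1,3,5,5,3,1)$ for the $S_2$-invariant part in type $(2,2)$. In type $(3,0)$ no graph has a link, and $E_{3,0}=\LL^2\oplus\LL^3\oplus\LL^4$. In type $(4,0)$ there are two graphs with links: one loop at a vertex of genus $2$, and two loops at a vertex of genus $0$. Here $E_{4,0}=\LL^3\oplus\dots\oplus\LL^6$.

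At $\alpha_c=2/3$, nothing changes in type $(3,0)$, and $\M_{2,1}(2/3)$ has Betti numbers $(1,1,1,1,1)$. In type $(4,0)$ the only graph with a link is a vertex of genus $2$ with a leg of length $1$.

Starting from the Betti numbers of $\M_3$ and $\M_4$ (see \cite{GL,BT}), we obtain the following intersection Betti numbers.
\[
\begin{array}{c|l|l}
\alpha&\M_3(\alpha)&\M_4(\alpha)\\ \hline
(9/11,1]&1,3,7,10,7,3,1&1,4,13,32,50,50,32,13,4,1\\
(7/10,9/11]&1,2,4,5,4,2,1&1,3,8,17,24,24,17,8,3,1\\
7/10&1,2,3,4,3,2,1&1,3,7,13,17,17,13,7,3,1\\
(2/3,7/10)&1,2,3,5,3,2,1&1,3,7,13,17,17,13,7,3,1\\
(2/3-\eps,2/3]&1,2,3,5,3,2,1&1,3,6,10,14,14,10,6,3,1
\end{array}
\]

\begin{remark}
The space $\M_3(9/11)$ is Hacking's moduli space of plane quartics. Its Betti numbers above agree with those that Ascher and Lee \cite{AL} obtain from the other end of the program, starting from the GIT quotient. The jump from $4$ to $5$ in the middle degree is the extra class in part 2 of Theorem A.
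\end{remark}

\appendix
\section{Traces on the multiplicity spaces}\label{app}

Here we compute the characters of the ideals in Proposition \ref{prop:plus1}. Let $\Lambda$ be a $7/10$-link, possibly exceptional, with $\ell$ atoms and $b$ nodes. Put $R=R_\ell$, and in this appendix give $h_j$ degree $1$. For a node $\nu$ let $l_\nu\in R$ be its weight, which is $h_i+h_j$ or $h_i$, and let $N=(\prod_\nu l_\nu)R$. A symmetry $\sigma$ of $\Lambda$ permutes the atoms and the nodes.

\begin{proposition}\label{prop:traces}
The graded trace of $\sigma$ on $N$ is $q^bP(q)$, where $P$ is the unique polynomial that satisfies $P(q)=q^{2\ell-b}P(1/q)$ and agrees in degrees $\le\ell-b/2$ with the power series
\[
\prod_{O}\big(1+q^{|O|}+q^{2|O|}\big)\prod_{O'}\frac{1+q^{|O'|}}{1+q^{|O'|}+q^{2|O'|}} .
\]
Here $O$ runs over the orbits of $\sigma$ on the atoms and $O'$ over its orbits on the nodes.
\end{proposition}

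\begin{proof}
Put $l=\prod l_\nu$. The coefficient of $\prod h_j^2$ in $luv$ defines an invariant perfect pairing on $R/\operatorname{Ann}(l)\simeq N$. This gives the symmetry of $P$.

Put $w_\nu=h_i^2-h_ih_j+h_j^2$ if $l_\nu=h_i+h_j$, and $w_\nu=h_i^2$ if $l_\nu=h_i$. Then $l_\nu w_\nu=0$. Following Tate \cite{Tate}, consider the complex
\[
\mathcal T=R\otimes\textstyle\bigwedge(\omega_\nu)\otimes\QQ[\zeta_\nu],\qquad d\omega_\nu=w_\nu,\quad d\zeta_\nu=l_\nu\omega_\nu ,
\]
where $\omega_\nu$ and $\zeta_\nu$ have homological degrees $1$ and $2$ and internal degrees $2$ and $3$. The alternating trace of $\sigma$ on $\mathcal T$ is the series in the statement. So it suffices to prove that, in internal degrees $\le\ell-b/2$, the higher homology of $\mathcal T$ vanishes and the surjection $H_0(\mathcal T)=R/(w_\nu)\to R/\operatorname{Ann}(l)$ is injective.

The complex $\mathcal T$ is the tensor product over $R$ of the periodic complexes
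\[
\mathcal T_\nu=\big(\cdots\to R(-3)\xrightarrow{l_\nu}R(-2)\xrightarrow{w_\nu}R\big).
\]
Say that $\nu$ is \emph{exact} on a module $Q$ if $\ker l_\nu=w_\nu Q$ and $\ker w_\nu=l_\nu Q$. Then $Q\otimes\mathcal T_\nu$ is a resolution of $Q/w_\nu Q\simeq l_\nu Q$. We treat the nodes one at a time, starting from $Q=R$ and passing to the quotient at each step. We will see that every node but the last is exact. It is then enough to check for the last one that
\begin{equation}\label{eq:last}
\ker l_\nu/w_\nu Q\ \text{ lives in degrees }>\ell-b/2,\qquad\ker w_\nu/l_\nu Q\ \text{ lives in degrees }>\ell-b/2-2 .
\end{equation}

Let $A=\QQ[h]/(h^3)$, and write $A\otimes A=\QQ[x,y]/(x^3,y^3)$. The pair $(x+y,\,x^2-xy+y^2)$ is exact on $A\otimes A$, because both polynomials are monic in $y$ and their product is $x^3+y^3$. The quotient $B=(A\otimes A)/(x^2-xy+y^2)$ is free of rank $2$ over $A$ through either variable. By induction, the $\ell-1$ nodes joining the atoms $1,\dots,\ell$ in order are exact. The resulting quotient is
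\[
D_\ell=B\otimes_A\dots\otimes_AB\qquad(\ell-1\text{ factors}),
\]
and it is free over $A$ through $h_1$ and through $h_\ell$.

We regard $D_\ell$ as an $A\otimes A$-module with $x=h_1$ and $y=h_\ell$, so that $D_1=A$ and $D_2=B$. The module $D_3$ has dimension $12$. It is generated by $1$ and $h_1-h_2+h_3$, and the second generator is killed by $h_1-h_3$. Hence $D_3\simeq(A\otimes A)\oplus A(-1)$, and
\[
D_{\ell+2}=D_\ell\otimes_AD_3\simeq(D_\ell\otimes A)\oplus D_\ell(-1),
\]
where the first summand is free. Thus, up to a free summand, $D_\ell$ is $A(-k)$ if $\ell=2k+1$ and $B(1-k)$ if $\ell=2k$.

If there are no more nodes we are done. A node joining the first atom to the core is exact, since $D_\ell$ is free over $\QQ[x]/(x^3)$. Two cases remain.

\emph{Both ends are attached}, so $b=\ell+1$. The last pair is $(y,y^2)$, acting on $D_\ell/x^2D_\ell$. Up to a free summand, this module over $\QQ[y]/(y^3)$ is $(\QQ[y]/(y^2))(-k)$ if $\ell=2k+1$, and $\QQ(-k)$ if $\ell=2k$. The bound $\ell-b/2$ is $k$ in the first case and $k-1/2$ in the second, so \eqref{eq:last} holds.

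\emph{The link is a cycle}, so $b=\ell$. The last pair is $(x+y,\,x^2-xy+y^2)$. If $\ell$ is odd, it acts on $A$ as $(2h,h^2)$, which is exact. If $\ell=2k$, it acts on $B(1-k)$, which lives in degrees $\ge k-1$. Since $x+y$ is injective on $B$ in degrees $0$ and $1$, its kernel on $B(1-k)$ lives in degrees $\ge k+1$. So \eqref{eq:last} holds again.
\end{proof}

\begin{remark}
For $\sigma=1$ the series is $(1+q)^\ell$ for a leg and $(1+q)^{\ell+1}/(1+q+q^2)$ for an edge. The second agrees in degrees $\le(\ell-1)/2$ with the palindromic polynomial $\sum_{0\le2i<\ell}q^i(1+q)^{\ell-1-2i}$. This gives the Poincar\'e polynomials stated in the introduction.
\end{remark}

\end{document}
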